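# Equation of State for Anyons with Arbitrary Exclusion Parameter in a Harmonic Well

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the equation of state of ideal exclusion statistics from the unprojected Hamiltonian of flux-carrying particles in a strong magnetic field and a harmonic well. It holds for (i) flux tubes of any finite radius, with any exclusion parameter $g>0$, and (ii) point anyons with $0<g<2$. No spectral gap is assumed. For point anyons we also prove that the cyclotron gap survives on an interval beyond the Fermi point, uniformly in the number of particles.

&nbsp;

Ideal fractional exclusion statistics (IFES) is the thermodynamics that follows from Haldane's counting of states [1,2]. Dasnières de Veigy and Ouvry found it for anyons projected on the lowest Landau level (LLL) [3]. Isakov and Ouvry [4] obtained its equation of state in a harmonic well, and showed that it is shared by the Calogero model and by LLL anyons. The Calogero model realizes every $g\ge0$. The anyon calculation is limited to $g\le1$, and keeps only the known "linear" eigenstates.

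Mashkevich and Ouvry argued that the LLL equation of state continues to the anti-screening regime $1<g<2$, although other levels descend to the LLL as $g\to2$ [5]. They later proposed finite flux tubes as a way to pass $g=2$ [6]. These arguments presuppose the LLL projection, and the gap beyond the Fermi point rests on few-body and semiclassical evidence [7]. The closest rigorous results known to us are energy bounds for the anyon gas [8], density bounds for LLL wave functions [9], and the recent gap theorems for projected pseudopotentials [10].

Here we keep all eigenstates and prove the equation of state for every $g>0$. We first recall IFES and state the results. Trial states bound the partition function from below. The upper bound comes from counting local zero modes, as in Aizenman and Lieb's treatment of the third law [11]. Its main step is a Haldane count for holomorphic functions with no boundary condition. The gap is treated last, by a separate argument.

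For a level with Gibbs factor $e^\lambda$, IFES is defined by
$$
\xi^{g-1}(\xi-1)=e^{\lambda},\qquad p(\lambda)=\ln\xi,\qquad \nu(\lambda)=p'(\lambda)=\Big(\frac1{\xi-1}+g\Big)^{-1}. \tag{1}
$$
With $X=p(\lambda)$ one has $\lambda=gX+\ln(1-e^{-X})$, and therefore
$$
\int_0^\infty p(\lambda-\varepsilon)\,d\varepsilon=\int_0^X\frac{y\,dy}{e^y-1}+\frac g2X^2 . \tag{2}
$$
The inequality $\binom{n+K}{n}x^n(1-x)^K\le1$, taken at $x=1-1/\xi$, gives
$$
e^{\lambda n}\binom{n+K}{n}\le\xi^{K+gn}. \tag{3}
$$
By Stirling's formula, (3) is sharp up to a factor $e^{o(n)}$ when $n/(K+gn)\to\nu(\lambda)$.

We now define the model. Set $\hbar=m=1$, $\omega_c=eB/2$, and measure the complex coordinates $z_j$ in units of $\omega_c^{-1/2}$. Let $\ell_0=\ln|z|$. For $a>0$, let $\ell_a$ be $\ell_0$ averaged over a tube of radius $a$. The tube has a fixed smooth, nonnegative radial profile, positive at its centre. Then $\ell_a$ is subharmonic, increases with $a$, equals $\ell_0$ for $|z|\ge a$, and obeys $0\le r\ell_a'(r)\le1$. Put
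$$
W=\frac12\sum_j|z_j|^2-g\sum_{j<k}\ell_a(z_j-z_k),\qquad D_j=\bar\partial_j+(\bar\partial_jW). \tag{4}
$$
Let $\nabla_j$ be the covariant gradient with vector potential $(-\partial_{y_j}W,\partial_{x_j}W)$. It describes a uniform field $2$ and a flux $-2\pi g$ on each particle. Writing $\langle F\rangle=\int F|\psi|^2$, integration by parts gives
$$
\|D_j^\dagger\psi\|^2=\|D_j\psi\|^2+\tfrac12\langle\Delta_jW\rangle,\qquad 
\|\nabla_j\psi\|^2=4\|D_j\psi\|^2+\langle\Delta_jW\rangle . \tag{5}
$$
On symmetric wave functions define the forms $\mathcal D=\sum_j\|D_j\psi\|^2$ and $\mathcal K=\sum_j\|\nabla_j\psi\|^2$. The Hamiltonian in a well of frequency $\omega$ is
$$
H_N=N\omega_c+2\omega_c\mathcal D+\varpi\sum_j|z_j|^2,\qquad \varpi=\frac{\omega^2}{2\omega_c}. \tag{6}
$$
We consider two cases:

(i) $a>0$ and $g>0$. By (5), $H_N$ consists of the kinetic energy, the well, and the repulsive Pauli coupling $g\omega_c\sum_{j<k}\Delta\ell_a(z_j-z_k)$ to the tubes.

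(ii) $a=0$ and $0<g<2$. The forms are closed from smooth functions supported away from coinciding points, so that $\Delta_jW=2$ in (5). These are the usual anyons. For $g>1$ their flux is gauge equivalent to a flux $2\pi(2-g)$ parallel to the field.

With $t=2\beta\omega_c$, $s=\beta\varpi$ and $\lambda=\beta(\mu-\omega_c)$, the grand partition function is
$$
\Xi=e^{-\beta\Omega}=\sum_Ne^{\lambda N}\,{\rm Tr}\exp\Big(-t\mathcal D-s\sum_j|z_j|^2\Big). \tag{7}
$$

**Theorem 1.** *In cases (i) and (ii), fix any real $\lambda$. Let $t\to\infty$ and $s\to0$, at any relative rate. Then, for every bounded continuous $V_1$, the thermal averages satisfy*
$$
s\ln\Xi\to\int_0^\infty p(\lambda-\varepsilon)\,d\varepsilon,\qquad 
s\Big\langle\sum_jV_1(\sqrt s\,z_j)\Big\rangle\to\frac1\pi\int V_1(z)\,\nu(\lambda-|z|^2)\,d^2z . \tag{8}
$$
*In particular $\beta\varpi\langle N\rangle\to X=p(\lambda)$, and $-\beta^2\varpi\,\Omega$ tends to the right side of (2). If the well is replaced by a hard wall at $|z|=R_0$, then*
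$$
\lim_{t\to\infty}\ \limsup_{R_0\to\infty}\big|R_0^{-2}\ln\Xi-p(\lambda)\big|=0 . \tag{9}
$$

Equations (2) and (8) are the equation of state of [4]. Equation (9) is the law $\beta P=(\omega_c/\pi)\ln[1+\nu/(1-g\nu)]$ of [3], in the ranges of $g$ proposed in [5,6].

**Theorem 2.** *There are absolute constants $\theta_0,C>0$, with $C\theta_0<1$, such that in case (ii), for $g=1+\theta$, $0<\theta\le\theta_0$ and all $N$,*
$$
{\rm spec}\,\mathcal D\subset\{0\}\cup[1-C\theta,\infty). \tag{10}
$$

The two-anyon spectrum contains $1-\theta$, so the order of the correction in (10) is optimal.

We begin with the zero modes. If $f$ is a symmetric polynomial, $\psi=e^{-W}f$ has $\mathcal D=0$. In case (ii) it lies in the form domain, since a cutoff at distance $r$ from coinciding points costs $O(r^{2g})$.

There is a local converse in case (ii). If $\psi$ is symmetric, $D_j\psi=0$ away from coinciding points, and $\mathcal K$ is finite, then $f=e^W\psi$ is holomorphic also at those points. Indeed, near a generic coincidence $f$ has a Laurent series in even powers $\zeta^k$ of $\zeta=z_1-z_2$. By the diamagnetic inequality $|\psi|\in H^1$, so for almost all values of the other variables it lies in every $L^q$, $q<\infty$, as a function of $\zeta$. This forces $k+g\ge0$, hence $k\ge0$ because $g<2$. Multiple coincidences have complex codimension at least two and are removable.

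The zero modes give the lower bound in the well. For homogeneous $f$ and normalized $\psi$, the virial identity reads
$$
\Big\langle\sum|z_j|^2\Big\rangle=N+\deg f+g\sum_{j<k}\langle r_{jk}\ell_a'(r_{jk})\rangle\le N+\deg f+\tfrac12gN(N-1).
$$
Different degrees are orthogonal, so Peierls' inequality gives, for all $t$ and $N$,
$$
\Xi\ge e^{\lambda N-sN-sgN(N-1)/2}\prod_{k=1}^N(1-e^{-sk})^{-1}. \tag{11}
$$
Take $N=\lfloor X/s\rfloor$. Then $s$ times the logarithm of the right side tends to $\lambda X-gX^2/2-\int_0^X\ln(1-e^{-y})dy$, which equals (2).

For the hard wall, put $N_L=(1-\delta)R_0^2$, $N=\lfloor\nu N_L\rfloor$ and $K=\lfloor N_L-gN\rfloor$. Let $f$ have degree at most $K$ in each variable. As a function of $z_1$, $|\psi|^2e^{|z_1|^2}|z_1|^{-2N_L}$ is subharmonic for $z_1\ne0$ and bounded at infinity. Its circular mean therefore decreases with $|z_1|$. Hence $|z_1|^2$ is stochastically dominated by a Gamma variable of parameter $N_L+1$, and $|z_1|>R_0-1$ has probability at most $e^{-cR_0^2}$. Cutting off near the wall leaves a space of dimension $\binom{N+K}{N}$ on which $\mathcal D$ is exponentially small. The sharpness of (3), followed by $\delta\to0$, gives the lower bound in (9).

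We next need an exclusion inequality. It is of the type proved in [8], whose device of rotating a pair we use; isolated pairs are also used in [12]. Call a pair at distance $r$ *isolated* if no other particle is within $0.55r$ of its midpoint $Z$. Any other particle is then at least $0.05r$ from both members. It follows that a particle belongs to a bounded number of isolated pairs.

Rotation about $Z$ preserves isolation. For point fluxes, the covariant angular momentum of this rotation has spectrum $2\mathbb Z+g-r^2/2$. Choose $b>0$ with $b^2\le{\rm dist}(g,2\mathbb Z)$. For any weight $\varrho\ge0$ we obtain
$$
\Big\langle\sum_{{\rm isolated},\ r\le b}\frac{\varrho(Z)}{r^2}\Big\rangle\le \frac{C}{{\rm dist}(g,2\mathbb Z)^2}\sum_k\int\Big(\sup_{|Z-z_k|\le b/2}\varrho(Z)\Big)|\nabla_k\psi|^2 . \tag{12}
$$
The same holds with tubes of radius $a$ if only pairs with $r>20a$ are kept, since no other tube then meets the disc swept by the pair.

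Let $d_k$ be the distance from particle $k$ to its nearest neighbour. If $d_k\le b$, pass repeatedly to the nearest neighbour, and stop when the next particle's own $d$ is at least one third of the current one. These last two particles, at distance $r$, form an isolated pair: all others are at least $\sqrt{11}\,r/6$ from their midpoint. The pair lies within $3b/2$ of $z_k$, and we assign $k$ to it. A particle is the nearest neighbour of at most six others, so
$$
\sum_{k\ {\rm assigned\ to\ the\ pair}}d_k^{-2}\le\frac2{r^2}\sum_{i\ge0}\Big(\frac69\Big)^i=\frac6{r^2}. \tag{13}
$$

Tile the plane by unit squares $q$, containing $n_q$ particles. The discs of radius $\frac12\min(d_k,b)$ about the particles are disjoint, so Cauchy–Schwarz gives $\sum_qn_q^2\le C\sum_k\min(d_k,b)^{-2}$. In case (ii), (5), (12) and (13) now give
$$
\mathcal K+\sum_qn_q^2\le C_*(\mathcal D+N),\qquad C_*=C_*(g,a). \tag{14}
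$$
In case (i), (14) follows from (5), because the Pauli term is at least $c\sum_qn_q^2-CN$.

We turn to the count of local zero modes. Let $Q$ be an open square of area $h$, and $Q'$ the concentric closed square with side smaller by the factor $1-2\eta$. Consider $n\le C_0h$ particles $z_i$ in $Q$, and at most $\delta h$ fixed *spectators* $w_l$, whose fluxes are included in $W$. The spectators lie outside $Q'$ and within distance $a$ of $Q$, with at most $C_0\sqrt h$ in any unit disc.

**Lemma.** *Fix $\eta,\delta\in(0,\frac14)$ and $C_0$. For large $h$ there is a subspace $X_w\subset L^2_{\rm sym}(Q'^n)$, measurable in $w$, such that for all $\lambda$*
$$
e^{\lambda n}\dim X_w\le\exp\Big\{h\Big[\Big(\frac1\pi+3\delta\Big)p(\lambda)+2\sqrt\delta\Big]\Big\}, \tag{15}
$$
*and every $\psi=e^{-W}f$, with $f$ symmetric and holomorphic in $Q^n$, satisfies*
$$
{\rm dist}\big(\psi|_{Q'^n},X_w\big)^2\le e^{-h^{9/8}}\int_{Q^n}|\psi|^2 . \tag{16}
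$$

The proof combines the screening regions of [9] with the classical method of polynomial approximation by a plurisubharmonic (psh) weight. We use Hörmander's theorem [13, Theorem 4.4.2]. On a pseudoconvex domain with psh weight $\Psi$, every $\bar\partial$-closed form $\alpha$ with $\int|\alpha|^2e^{-\Psi}<\infty$ is $\bar\partial\phi$ for some $\phi$ with
$$
\int|\phi|^2e^{-\Psi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-\Psi}. \tag{17}
$$

Rescale $Q$ to the unit square, normalize $\int_{Q^n}|\psi|^2=1$, and write $\ell=\ell_{a/\sqrt h}$. Constants below do not depend on $h,n,w,f$. Put $d=\eta/7$, and let $Q_j$ be $Q'$ enlarged by $jd$ on each side, so that $Q_7=\bar Q$. For a density $\rho$, put $U^\rho=-\ell_0*\rho$ and $I(\rho)=\int U^\rho\rho$. Recall that $I(\rho)\ge0$ if $\int\rho=0$.

Let $\kappa=1/\pi g$. We use partial balayage [14]. For bounded $\rho\ge0$ of compact support, there is a compactly supported $C^1$ function $v\ge0$ such that
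$$
\rho^\flat=\rho+\Delta v/2\pi
$$
lies between $0$ and $\kappa$, equals $\kappa$ on the *droplet* $O(\rho)=\{v>0\}$, and equals $\rho$ elsewhere. Thus $v=U^\rho-U^{\rho^\flat}$. The maximum principle gives three facts.

(a) If $\bar v\ge0$ is continuous and $\rho+\Delta\bar v/2\pi\le\kappa$, then $v\le\bar v$. Consequently $v$ and $\rho^\flat$ increase with $\rho$.

(b) If $v(x)>0$ and $\rho=0$ on the disc of radius $d$ about $x$, then $v\ge d^2/2g$ somewhere on its boundary. To see this, compare $v$ with $|y-x|^2/2g$.

(c) There is $\epsilon>0$ with the following property. If $\rho$ and $\rho'\le\kappa$ have equal mass and support in $Q_4$, and $U^{\rho'}-U^\rho\le2\epsilon$ on $\bar Q$, then $O(\rho)\subset Q_6$. Indeed, $\bar v=U^\rho-U^{\rho'}+2\epsilon$ is harmonic outside $Q_4$, equals $2\epsilon$ at infinity, and so is nonnegative everywhere. By (a) and Harnack's inequality, $v\le\bar v\le C\epsilon$ outside $Q_5$. Now apply (b).

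Let $\bar\rho=\kappa1_Q$. The function $|z|^2+2gU^{\bar\rho}$ is harmonic in $Q$, so it equals $2\,{\rm Re}\,F$ with $F$ holomorphic. Absorbing a constant into $f$, we can write $|\psi|^2=e^{u-\mathcal E}$ with
$$
\begin{aligned}
u&=\ln\big|fe^{-h\sum F(z_i)}\big|^2+2g\sum_{i,l}\ell(z_i-w_l),\\
\mathcal E&=-2g\sum_{i<j}\ell(z_i-z_j)-2gh\sum_iU^{\bar\rho}(z_i)+gh^2I(\bar\rho).
\end{aligned} \tag{18}
$$
The function $u$ is psh. Let $\gamma$ be the uniform probability density on the annulus with radii $(1+a)h^{-1/2}$ and twice that. Define
$$
\rho_j=\frac1h\sum_{i\le j}\gamma(\cdot-z_i),\qquad \rho=\rho_n,\qquad E(z)=gh^2I(\rho-\bar\rho).
$$
Newton's theorem gives $U^{\gamma*\gamma}\le-\ell$, and $I(\gamma)=O(\ln h)$. Hence
$$
E\le\mathcal E+Ch\ln h\quad\text{on }Q_2^n. \tag{19}
$$

The basic estimate is that, for $z\in Q_2^n$ and any $j\ge0$ with $O(\rho_j)\subset Q_6$,
$$
u(z)\le E(z)-gh^2I(\rho_j-\rho_j^\flat)+Ch\ln h. \tag{20}
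$$
To prove it, set $\pi_i=h(\rho_i^\flat-\rho_{i-1}^\flat)$ for $i\le j$, and $\pi_i=\gamma(\cdot-z_i)$ for $i>j$. By (a) these are probability densities, bounded by $Ch$, and each $\pi_i-\gamma(\cdot-z_i)$ is the Laplacian of a nonnegative function supported in $Q_6$. Subharmonicity in each variable therefore bounds $u(z)$ by the mean of $u=\ln|\psi|^2+\mathcal E$ under $\prod_i\pi_i$.

By Jensen's inequality, the mean of $\ln|\psi|^2$ is at most $n\ln(Ch)$. Since $\ell\ge\ell_0$ and $I(\pi_i)\ge-C$, the mean of $\mathcal E$ is at most $gh^2I(\tilde\rho-\bar\rho)+Cn$, where $\tilde\rho=\rho-\rho_j+\rho_j^\flat$. Finally,
$$
I(\rho-\bar\rho)-I(\tilde\rho-\bar\rho)=I(\rho_j-\rho_j^\flat)+2\int v_j\,(\tilde\rho-\bar\rho).
$$
The last term is nonnegative, because $\tilde\rho\ge\kappa$ on the droplet. This proves (20).

Three kinds of configuration in $Q'^n$ have to be considered. Suppose first that $O(\rho)\not\subset Q_3$, and let $j$ be the first index with $O(\rho_j)\not\subset Q_3$. Apply (c) to $\rho_j$, taking for $\rho'$ the sum of $\rho_{j-1}^\flat$ and a mass $1/h$ spread over a fixed disc in $Q_4\setminus Q_3$. Since $U^{\rho'}-U^{\rho_j}\le C/h$, we get $O(\rho_j)\subset Q_6$.

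By (b), $v_j\ge d^2/2g$ at the centre of a disc of radius $d$ on which it is subharmonic. Thus $\int v_j\ge c$, and Poincaré's inequality gives $I(\rho_j-\rho_j^\flat)=\frac1{2\pi}\int|\nabla v_j|^2\ge c'$. By (19) and (20), $|\psi|^2\le e^{-c''h^2}$ at such configurations.

Suppose next that $\Sigma=\sum_{i,l}(\ell-\ell_0)(z_i-w_l)$ exceeds $h^{7/4}$, which is possible only for $a>0$. For each $i$ at most $C\sqrt h$ terms are nonzero, and each is at most $\ln(a/\sqrt h\,|z_i-w_l|)$. Convexity of the exponential gives $\int_{Q^n}e^{\Sigma/C\sqrt h}\le C^n$. These configurations therefore have measure at most $e^{-ch^{5/4}}$. Equations (19) and (20) with $j=0$ give $|\psi|^2\le e^{Ch\ln h}$, so they contribute at most $e^{-c'h^{5/4}}$ to the norm.

Let $\mathcal G$ be the remaining set of configurations in $Q'^n$. If it is empty, take $X_w=0$. Otherwise the convex sets $\mathcal M_j=\{0\le\rho'\le\kappa1_{Q_j},\ \int\rho'=n/h\}$, $j=3,7$, are nonempty. Define on $\mathbb C^n$
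$$
\Psi_0=E-gh^2\min_{\rho'\in\mathcal M_7}I(\rho-\rho'),\qquad 
J=\min_{\rho'\in\mathcal M_3}\ \max_{\bar Q}\,(U^{\rho'}-U^\rho). \tag{21}
$$
Both functions are Lipschitz and psh. Indeed, the term quadratic in $\rho$ cancels in $\Psi_0$. It is thus a supremum of functions $2gh\sum_i(\gamma*U^{\rho'-\bar\rho})(z_i)+{\rm const}$, and $U^{\rho'-\bar\rho}$ is subharmonic. By the minimax theorem, $J$ is a supremum, over probability measures $\pi$ on $\bar Q$, of functions $-\frac1h\sum_i(\gamma*U^\pi)(z_i)+{\rm const}$.

Clearly $\Psi_0\le E$. On $Q_2^n$ we have $J\ge0$, by the maximum principle. On $\mathcal G$ we have $J=0$, as the choice $\rho'=\rho^\flat$ shows. By (c) and (20) with $j=n$,
$$
u\le\Psi_0+Ch\ln h\quad\text{on }Q_2^n\cap\{J\le2\epsilon\}. \tag{22}
$$

Let $\Gamma$ be the Green function of the exterior of $Q'$ with pole at infinity, extended by zero to $Q'$. Put
$$
G=fe^{-h\sum F(z_i)}\prod_{i,l}(z_i-w_l)^{\lceil g\rceil},\qquad Y=2(\lceil g\rceil-g)\sum_{i,l}\ln|z_i-w_l|,
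$$
$$
\Psi=\Psi_0+Y+\delta h^2\Big(J+\max_i\Gamma(z_i)\Big). \tag{23}
$$
Then $\Psi$ is psh and $|G|^2e^{-Y}=e^{u-2g\Sigma}\le e^u$.

Choose a cutoff $\chi$ equal to one on $Q_1^n\cap\{J\le\epsilon\}$ and supported in $Q_2^n\cap\{J\le2\epsilon\}$. A product of functions of $J$ and of the single $z_i$ does this with $|\bar\partial\chi|^2\le Ch$. Where $\bar\partial\chi\ne0$, the bracket in (23) is at least a positive constant. By (22), $\int|G\bar\partial\chi|^2e^{-\Psi}\le e^{-ch^2}$.

Solve $\bar\partial\phi=G\bar\partial\chi$ on $\mathbb C^n$ by (17), and symmetrize. Then $P=\chi G-\phi$ is symmetric and entire. On $\mathcal G$ we have $\chi=1$, $\Sigma\le h^{7/4}$ and $\Psi\le\mathcal E+Y+Ch\ln h$. Therefore
$$
\int_{\mathcal G}|G-P|^2e^{-Y-\mathcal E+2g\Sigma}\le e^{-c'h^2}. \tag{24}
$$
The weight in (24) is $|\psi/G|^2$, and the ratio $\psi/G$ does not depend on $f$. Together with the two discarded sets, (24) shows that $1_{\mathcal G}(\psi/G)P$ approximates $\psi$ as required in (16).

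It remains to count the possible $P$. Adding the growth rates of the terms in (23) gives
$$
\Psi\le C_h+K\sum_i\ln(1+|z_i|^2)+\tfrac12\delta h^2\ln(1+|z|^2),\qquad K=\lceil h/\pi-gn+2\delta h\rceil .
$$
By (17), $P$ is square integrable against the corresponding weight, with the extra factor $(1+|z|^2)^{-2}$. Monomials are orthogonal for this weight, so each monomial $\prod z_i^{k_i}$ of $P$ is square integrable. Letting the variables with $k_i>K$ grow together yields $\sum_i(k_i-K)_+\le\frac12\delta h^2+2$.

A symmetrized monomial is determined by two partitions, $\min(k_i,K)$ and $(k_i-K)_+$. An integer $k$ has at most $e^{\pi\sqrt{2k/3}}$ partitions. So $P$ lies in a fixed space of dimension at most $\binom{n+K}{n}e^{2\sqrt\delta h}$. We take for $X_w$ its image under multiplication by $1_{\mathcal G}\psi/G$. Equation (3) gives (15), and the lemma is proved.

We can now bound $\Xi$ from above. We return to the original units and allow the potential $\sum_jV(\sqrt s\,z_j)$, with $V=|z|^2+V_1$. Fix $\tau>0$, and put $\lambda'=\lambda+2\tau C_*$ and $\bar\lambda=\lambda'-\inf V$. Let $k_\tau\ge1$ bound the free Neumann heat kernel of a unit square at times $\ge\tau/2$. Choose
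$$
C_1=\sum_{n\ge1}(k_\tau^2e^{\bar\lambda})^ne^{-\tau n^2/2},\qquad M=\frac{8C_1}\tau,\qquad C_0=\max\big(3\sqrt M,\sqrt{C_1/\tau}\big).
$$
Then choose $\delta$ small, $\eta$ smaller, and $h$ large with $\sqrt h$ and $\eta\sqrt h$ integers. Tile the plane by cells $Q$ of area $h$, and keep the finite family $\mathcal C$ of those inside $|z|\le r/\sqrt s$. Let $L$ be the complement of their inner squares $Q'$.

The spectators of a cell are the particles in $L$ within distance $a$ of it; for $a=0$, those inside it. They occupy $O(\eta h)$ unit squares. Let $\mathcal N_Q$ be the sum of $n_q^2$ over these squares, and call $Q$ *regular* if $\mathcal N_Q\le Mh$. For small $\eta$, Cauchy–Schwarz shows that the spectators of a regular cell satisfy the hypotheses of the lemma. The fluxes of all other particles outside $Q'$ act on $Q$ as a pure gauge.

For fixed positions outside $Q'$, let $\Pi_Q$ be the projection on $X_w$, with this gauge factor restored, if $Q$ is regular and $Q'$ contains $n\le C_0h$ particles. Set $\Pi_Q=0$ if $Q$ is regular and $n>C_0h$. Set $\Pi_Q=1$ if $Q$ is not regular. We claim that for some $T$, independent of $N$ and of the cell,
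$$
C_1h\,(1-\Pi_Q)\le1+T\mathcal D_Q+\tau\mathcal K_Q+\tau\sum_{q\subset Q}n_q^2 . \tag{25}
$$
Here $\mathcal D_Q$ and $\mathcal K_Q$ are the contributions of the particles in $Q$.

The part with $n>C_0h$ is bounded by the last term. In the remaining part, $Q$ holds at most $(C_0+1)h$ particles. When we integrate (16) over the positions outside $Q'$ and sum over the choices of inner particles, each configuration is counted at most $2^{(C_0+1)h}$ times. This factor is overwhelmed by $e^{-h^{9/8}}$. So this part of the left side is $o(1)$ on local zero modes.

In case (i), once the gauge factor is removed, $W$ is bounded on $Q^n$ by a constant depending on $h$ only. Apply (17) on $Q^n$ with $\Psi=0$, for each $w$. It places $\psi$ within squared distance $C_h\sum_{i\le n}\|D_i\psi\|^2$ of a local zero mode, and (25) follows.

In case (ii), all particles outside $Q$ can be gauged away. If (25) failed for every $T$, there would be normalized cell states with bounded particle number, bounded $\mathcal K_Q$ and $\mathcal D_Q\to0$, on which this part of the left side exceeds $1$. They are bounded in $H^1$ away from coinciding points, and their moduli are bounded in $H^1$. A subsequence therefore converges in $L^2$. The limit is $e^{-W}f$ with $f$ holomorphic, by the local converse proved above. This is a contradiction.

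Summing (25) and using (14), we find for all $t\ge T+2\tau C_*$
$$
t\mathcal D\ge\tau\Big(\mathcal K+\sum_qn_q^2\Big)+C_1h\sum_{Q\in\mathcal C}(1-\Pi_Q)-|\mathcal C|-2\tau C_*N . \tag{26}
$$
Impose Neumann conditions on the sides of all unit squares. Replace $\lambda'-V$ by its supremum $\lambda_Q$ on each cell, or $\lambda_q$ on each square of $L$. Both steps increase the trace.

Apart from the constant $|\mathcal C|$, write the resulting exponent as $-A-B$, where $B$ is $\tau$ times the kinetic energy of the particles in $L$. Then $A$ is diagonal in their positions $w$, while $B$ is diagonal in the inner positions. After the mutual phases of different inner squares are gauged away, $A(w)$ is a sum of independent cell operators $A_Q(w)$ and of $\sum_{q\subset L}(\tau n_q^2-\lambda_qn_q)$.

We use two standard inequalities [15]. The Golden–Thompson inequality for form sums gives ${\rm Tr}\,e^{-A-B}\le\|e^{-B/2}e^{-A/2}\|_{\rm HS}^2$. The diamagnetic inequality bounds a magnetic Neumann heat kernel in modulus by the free one, so the kernel of $e^{-B/2}$ is at most $\prod_{q\subset L}k_\tau^{n_q}$. With $Z_Q=\sum_n{\rm Tr}\,e^{-A_Q(w)}$, we obtain
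$$
\Xi\le e^{|\mathcal C|}\sum_{(n_q)_{q\subset L}}\ \prod_{q\subset L}(k_\tau^2e^{\lambda_q})^{n_q}e^{-\tau n_q^2}\ \sup_w\prod_{Q\in\mathcal C}Z_Q . \tag{27}
$$

If the projection is omitted from $A_Q$, the diamagnetic inequality gives $Z_Q\le e^{C_1h}$. For an irregular cell this is at most $e^{C_1\mathcal N_Q/M}$. Each square of $L$ enters at most four of the $\mathcal N_Q$, so these factors use up at most half of the term $\tau n_q^2$ in (27).

For a regular cell, the min–max principle shows that the projection raises all but $\dim X_w$ levels by $C_1h$, up to a shift of their labels. Thus
$$
Z_Q\le1+\sum_{n\le C_0h}e^{\lambda_Qn}\max_w\dim X_w .
$$
Inserting (15) and summing over the $n_q$ gives
$$
\ln\Xi\le\sum_{Q\in\mathcal C}\Big[\frac h\pi p(\lambda_Q)+C\sqrt\delta\,h+C\ln h\Big]+C_1\sum_{q\subset L}e^{\lambda_q-\bar\lambda}, \tag{28}
$$
where $C$ does not depend on $r,\delta,\eta,h$.

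The right side is independent of $t$. Multiply by $s$ and let $s\to0$. The first term tends to at most $\frac1\pi\int p(\lambda'-V)\,d^2z$. The others are bounded by
$$
Cr^2\Big(\sqrt\delta+\frac{\ln h}h\Big)+C\int\big(\eta+1_{|z|>r}\big)e^{-V}d^2z .
$$
This is as small as we like if we choose $r$ first, then $\delta$, $\eta$ and $h$. Letting $\tau\to0$, we conclude that in the joint limit
$$
\limsup\ s\ln\Xi\le\frac1\pi\int p(\lambda-V(z))\,d^2z . \tag{29}
$$

With (11), this proves the first limit in (8). For the second, replace $V_1$ by $\varepsilon V_1$. Convexity gives $\ln\Xi[\varepsilon V_1]\ge\ln\Xi[0]-\varepsilon\langle\sum_jV_1(\sqrt s\,z_j)\rangle$. Apply (29), divide by $\varepsilon$, and let $\varepsilon\to0$ from both sides. For the hard wall, (28) applied with $V=0$ to the cells meeting the disc gives the upper bound in (9). This completes the proof of Theorem 1.

We come to the gap. Multiplication by $\prod_{j<k}(z_j-z_k)/|z_j-z_k|$ makes the wave functions antisymmetric and replaces $g$ by $\theta$ in (4). Assume $\theta\le\frac14$, and temporarily give this remaining flux a small radius $a>0$.

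Let $(\phi_i)$ be smooth functions of compact support that transform under permutations like $(D_i\psi)$. The Bochner identity reads
$$
\begin{aligned}
&\Big\|\sum_iD_i^\dagger\phi_i\Big\|^2+\sum_{i<k}\|D_k\phi_i-D_i\phi_k\|^2\\
&\qquad=\sum_i\|\phi_i\|^2+\sum_{i,k}\|D_k\phi_i\|^2-\frac\theta2\sum_{i<k}\int\Delta\ell_a(z_i-z_k)|\phi_i-\phi_k|^2 .
\end{aligned} \tag{30}
$$
The last term is attractive, and singular as $a\to0$. As in the pseudopotential proofs [10], we bound the attraction to a tagged particle by the energy of the others.

Use $|\phi_i-\phi_k|^2\le2|\phi_i|^2+2|\phi_k|^2$. Write $\phi=\phi_1$, which is antisymmetric in $z_2,\dots,z_N$, put $y_k=z_k-z_1$, and let $\langle\cdot\rangle$ refer to $|\phi|^2$. By symmetry, (30) is at least $N\mathcal B$, where
$$
\mathcal B=\|\phi\|^2+\Big[\|D_1\phi\|^2-\frac\theta2\sum_{k\ge2}\langle\Delta\ell_a(y_k)\rangle\Big]+\sum_{k\ge2}\Big[\|D_k\phi\|^2-\frac\theta2\langle\Delta\ell_a(y_k)\rangle\Big]. \tag{31}
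$$

Fix a small $b>a$. Put $\Lambda=\ell_b-\ell_a$, so that $0\le\Lambda(y)\le\ln_+(b/|y|)$, and $\mathcal V=\frac12\Delta\ell_b+2\Lambda$. Let $\tilde\phi_k=e^{-\theta\Lambda(y_k)}\phi$, and mark by a tilde the operators in which $\ell_a(y_k)$ is replaced by $\ell_b(y_k)$. Then
$$
D_k^\dagger\phi=e^{\theta\Lambda(y_k)}\tilde D_k^\dagger\tilde\phi_k .
$$
Put $c_k=\frac\theta2\sum_{l\ne1,k}\Delta\ell_a(z_k-z_l)\ge0$. Using (5) twice and $1-e^{-x}\le x$, the $k$-th bracket in (31) equals
$$
\begin{aligned}
\|D_k^\dagger\phi\|^2-\|\phi\|^2+\langle c_k\rangle
&\ge\|\tilde D_k^\dagger\tilde\phi_k\|^2-\|\phi\|^2+\int c_k|\tilde\phi_k|^2\\
&\ge\|\tilde D_k\tilde\phi_k\|^2-\theta\langle\mathcal V(y_k)\rangle .
\end{aligned}
$$
The first bracket equals $\|D_1^\dagger\phi\|^2-\|\phi\|^2$. The same argument, with the factor $\exp[-\theta\sum_k\Lambda(y_k)]$, bounds it below by $-\theta\sum_k\langle\mathcal V(y_k)\rangle$. Hence
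$$
\mathcal B\ge\|\phi\|^2+S_2-2\theta\sum_{k\ge2}\langle\mathcal V(y_k)\rangle,\qquad S_2=\sum_{k\ge2}\|\tilde D_k\tilde\phi_k\|^2 . \tag{32}
$$
The singular attraction has been replaced by a potential with only a logarithmic singularity.

To control this potential, define
$$
S_0=\sum_{k\ge2}\langle e^{-|y_k|}\rangle,\qquad S_1=\sum_{k\ge2}\big\|\tilde\nabla_k\big(e^{-|y_k|/2}\tilde\phi_k\big)\big\|^2 .
$$
In the next three estimates, $C$ is an absolute constant. Since $\Delta_k\tilde W\le2$, equation (5) gives
$$
S_1\le8S_2+CS_0 . \tag{33}
$$
For $|y|<4b\le1$ we have $(1+\Lambda)e^{2\theta\Lambda}\le C/|y|$, and the $L^{4/3}$ norm of $1/|y|$ on this disc is $C\sqrt b$. The diamagnetic, Hölder and Sobolev inequalities in $z_k$ therefore give
$$
\sum_{k\ge2}\big\langle(1+\Lambda(y_k))1_{|y_k|<4b}\big\rangle\le C\sqrt b\,(S_0+S_1). \tag{34}
$$

Consider now the particles with $|y_k|\ge4b$, defining $d_k$ among particles $2,\dots,N$. Those with $d_k>b$ contribute at most $Cb^{-2}\|\phi\|^2$ to $S_0$, by packing. The others are assigned to isolated pairs whose midpoints are at least $5b/2$ from $z_1$. Such pairs rotate at distance at least $2b$ from $z_1$, where the tildes have no effect and the tagged flux is a pure gauge.

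For pairs with $r>20a$, use $1\le b^2/d_k^2$, (13), and (12) with $\varrho(Z)=e^{-|Z-z_1|}1_{|Z-z_1|\ge5b/2}$. They contribute at most $Cb^2(S_0+S_1)$. Each pair with $r\le20a$ has at most $N$ particles assigned to it, so by the Sobolev inequality these pairs contribute at most $CN^2a(S_0+S_1)$. Altogether,
$$
S_0\le C(\sqrt b+N^2a)(S_0+S_1)+Cb^{-2}\|\phi\|^2 . \tag{35}
$$

Choose $b$ a small absolute constant, and $a<b/N^2$. Equations (33) and (35) give $S_0+S_1\le C(S_2+\|\phi\|^2)$. By (34), the same bound holds for $\sum_k\langle\mathcal V(y_k)\rangle$. For small $\theta$, (32) becomes $\mathcal B\ge(1-C\theta)\|\phi\|^2$. Thus (30) is at least $(1-C\theta)\sum_i\|\phi_i\|^2$, with $C$ independent of $N$ and $a$.

The standard duality argument [13, §4.1], carried out in the antisymmetric sector, turns this into the following statement. Every smooth antisymmetric $\psi$ of compact support satisfies
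$$
\|\psi-e^{-W_a}F_a\|^2\le(1-C\theta)^{-1}\mathcal D_a[\psi] \tag{36}
$$
for some antisymmetric entire function $F_a$. Here the subscript records the tube radius.

If $\psi$ vanishes near coinciding points, the right side is independent of $a$ for small $a$. Since $e^{-W_a}\ge e^{-W_0}$, the $F_a$ are bounded in $L^2(e^{-2W_0})$, and a subsequence converges locally uniformly to an antisymmetric entire $F_0$. Fatou's lemma gives (36) at $a=0$. The function $F_0$ is divisible by the Vandermonde determinant, so $e^{-W_0}F_0$ is an orthogonal sum of the polynomial zero modes described earlier. Such $\psi$ form a core, and Theorem 2 follows.

We finally note what these results mean in the well. With $\omega_t=(\omega_c^2+\omega^2)^{1/2}$ and lengths rescaled accordingly, the point-anyon Hamiltonian is $N\omega_t+2\omega_t\mathcal D+(\omega_t-\omega_c)L_z$. Here $L_z$ includes the statistical angular momentum $gN(N-1)/2$. For $1<g\le1+\theta_0$, every level outside the LLL family thus lies at least $2\omega_t(1-C\theta)$ above the line $N\omega_t+(\omega_t-\omega_c)L_z$ that carries the LLL levels, however large the dot.

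Theorem 1 shows that the identity between the anyon and Calogero equations of state extends to all $g>0$. It also holds locally, with filling $\nu(\lambda-\beta\omega^2{\bf x}^2/2)<1/g$ at the point ${\bf x}$. We have not obtained a rate of convergence in Theorem 1, nor a numerical value of $\theta_0$. Whether the gap stays uniform in $N$ on the whole interval $1<g<2$ remains open.
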